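\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\BB{\mathbb{B}}
\def\Ql{\overline{\QQ}_\ell}\def\oK{{\overline K}}
\def\oM{\overline{M}}\def\ocM{\overline{\mathcal M}}
\def\cM{\mathcal{M}}\def\cH{\mathcal{H}}\def\cU{\mathcal{U}}\def\cW{\mathcal{W}}
\def\cT{\mathcal{T}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cP{\mathcal{P}}\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}\def\fb{\mathfrak{b}}\def\fd{\mathfrak{d}}\def\fp{\mathfrak{p}}\def\fC{\mathfrak{C}}
\def\pH{{}^{\mathrm p}\!H}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
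\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\IH}{IH}

\begin{document}
\title{Bad reduction of desingularized moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli stacks of stable curves and the toroidal compactifications of the stack of principally polarized abelian varieties are smooth and proper over $\ZZ$. We show that in large genus they cannot be turned into smooth proper schemes by resolving their coarse spaces. For $g\ge 18$ no resolution of $\oM_{g,n}$ over any number field has good reduction everywhere, and for $g\ge 28$ the same holds for the Satake compactification $A_g^*$. For $g\ge 171$ we determine the bad primes exactly: $A_g^*$ has a resolution with good reduction over $\ZZ_p$ if and only if $p>2g+1$. The obstruction is cohomological. For example, $H^1(X_0(p))$ occurs in $H^5$ of every resolution of $\oM_{g,n}$ once $g\ge(3p+3)/2$.
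\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Smooth proper schemes over the integers}

\subsubsection{Grothendieck's question}
Which schemes are smooth and proper over $\ZZ$? The question goes back to Grothendieck, see \cite[pp.~242--243]{Maz}. Fontaine \cite{Fon} and Abrashkin \cite{Abr} proved that the Hodge numbers $h^{i,j}$ of the generic fiber vanish when $i\ne j$ and $i+j\le 3$, and Schr\"oer \cite{Sch} excluded Enriques surfaces. The survey \cite{BMP} asks whether non-negative Kodaira dimension can occur.

\subsubsection{Moduli stacks}
Smooth proper Deligne--Mumford stacks over $\ZZ$ are much easier to find. The main examples are the stacks $\ocM_{g,n}$ of stable curves \cite{DM,Knu} and the toroidal compactifications of the stack of principally polarized abelian varieties \cite{FC}, and in large genus they are of general type. This leads to the following problem: \emph{can one resolve the singularities of their coarse spaces without losing good reduction?}

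At a prime which does not divide the orders of the automorphism groups this is possible, by the destackification theorem of Bergh and Rydh \cite{Ber,BR}. At the remaining, wild, primes that theorem does not apply, and the cohomology of the coarse space gives no obstruction because it is unramified. We know of no earlier answer at these primes.

\subsubsection{The answer}
We prove that in large genus the answer is negative, and that it stays negative over every number field. Write $\oM_{g,n}$ for the coarse space of $\ocM_{g,n}$, and $A_g^*$ for the Satake compactification of the coarse space $A_g$. Every toroidal compactification maps to $A_g^*$.
\begin{itemize}
\item[(1)] If $g\ge 18$, no resolution of $\oM_{g,n}$ has potentially good reduction at $11$. If $g\ge 411$, the same holds at every prime $p\le(2g-3)/3$.
\item[(2)] If $g\ge 171$ or $p\ge 23$, then $A_g^*$ has a resolution with good reduction over $\ZZ_p$ if and only if $p>2g+1$.
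\item[(3)] If $g\ge 28$, no resolution of $A_g^*$ has potentially good reduction at $29$.
\end{itemize}
The negative statements hold also for alterations of degree prime to $p$, and for fibrations with a rational section, such as smooth projective models of Kuga varieties over $A_g^*$.

\begin{rem}
The morphism to $\oM_{g,n}$ or $A_g^*$ is only required to exist in characteristic zero, and nothing is assumed about the exceptional divisor. We do need it to be a morphism. Thus we do not decide whether some other variety birational to these spaces has good reduction everywhere. The problem in small genus is also left open.
\end{rem}

\subsubsection{Related ideas}
By the McKay correspondence \cite{Bat,Yas}, a crepant resolution of an orbifold sees the cohomology of all its fixed loci. We show that certain fixed loci are seen by \emph{every} resolution, together with their Galois action. The local argument is a relative of the fixed point method of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}, and the passage to cohomology uses intersection forms in the manner of de Cataldo and Migliorini \cite{dCM}. The loci themselves are classical, see \cite{Cor} for curves and \cite{GMZ} for the cyclotomic points of $A_g$. Cyclotomic class groups already obstruct the rationality of cyclic quotients in the work of Swan \cite{Swa}.

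\subsection{Overview of the paper}
In \S\ref{centers} we define $p$-cyclic centers of a normal variety. We prove that each of them is the image of a divisor on any resolution, and deduce in Proposition~\ref{keyprop} that its intersection cohomology occurs in the cohomology of the resolution. It then remains to find centers with bad reduction. In \S\ref{curves} we construct one in $\oM_{g,n}$ from cyclic covers of elliptic curves, and locate newforms of level $p$ in its cohomology. In \S\ref{abelian} we construct two centers in $A_g^*$. The components of the first are permuted by inertia, and the second comes from a Mumford curve. The main results are Theorems~\ref{curveth} and \ref{abth} in \S\ref{main}.

\subsection{Conventions}

\subsubsection{Fields and cohomology}
We fix distinct primes $p$ and $\ell$, a finite extension $K$ of $\QQ_p$, and an isomorphism $\oK\simeq\CC$. Varieties are geometrically integral. We write $H^j(X)$ for $H^j_{\text{\'et}}(X_\oK,\Ql)$ with its Galois action, and similarly $\IH^j(X)$ for intersection cohomology, which starts in degree $0$. A separated Deligne--Mumford stack and its coarse space have the same cohomology.

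\subsubsection{Good reduction}
A smooth proper $K$-variety $Y$ has \emph{good reduction} if it extends to a smooth proper $\cO_K$-scheme, and \emph{potentially good reduction} if this happens after a finite extension of $K$. By smooth and proper base change, inertia acts on $H^*(Y)$ trivially in the first case and through a finite group in the second.

\section{Cyclic centers}\label{centers}
In this section $X$ is a normal projective $K$-variety and $Z\subset X$ is a reduced closed subscheme of pure dimension $k$ and codimension $c\ge2$.

\subsection{Exceptional divisors}

\subsubsection{The definition}
We call $Z$ a \emph{$p$-cyclic center} if at each generic point of $Z_\oK$ the completed strict henselization of $X_\oK$ has the form $\kappa[[x_1,\dots,x_c]]^G$, where $G$ is a finite cyclic group of diagonal matrices whose Sylow $p$-subgroup $G_p$ fixes none of the $x_i$.

\begin{lem}\label{criterion}
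Assume that near the generic points of $Z$ the variety $X$ is the coarse space of a smooth Deligne--Mumford stack. Assume that for a general point $z$ of each component of $Z_\oK$ the group $\Aut(z)$ acts on the tangent space $T_z$ of the stack through a cyclic group, and contains a $p$-subgroup whose fixed subspace has dimension $k$. Then $Z$ is a $p$-cyclic center.
\end{lem}
\begin{proof}
Let $G$ be the image of $\Aut(z)$ in $\mathrm{GL}(T_z)$. \'Etale locally at $z$ we have $X=T_z/G$. The order of the automorphism group is constant on $Z$ near $z$, so $Z\subseteq T_z^G\subseteq T_z^{G_p}$. The last space has dimension at most $k$, hence both inclusions are equalities. Thus $X$ is locally $Z\times(N/G)$, where $N$ is the $G$-stable complement of $T_z^G$, and $N^{G_p}=0$.
\end{proof}

\subsubsection{Smooth $p'$-covers}
A \emph{smooth $p'$-cover} of $X$ is a surjective morphism $f\colon Y\to X$ from a smooth proper $K$-variety, such that the generic fiber of $f_\oK$ has a zero-cycle of degree prime to $p$. The fibers may have positive dimension. Every resolution of singularities is a smooth $p'$-cover.

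\begin{lem}\label{divisor}
Let $Z$ be a $p$-cyclic center and let $f\colon Y\to X$ be a smooth $p'$-cover. Then each component of $Z_\oK$ is the image of a prime divisor of $Y_\oK$.
\end{lem}
\begin{proof}
Take $R=\kappa[[x_1,\dots,x_c]]$ and $G$ as in the definition, and set $X'=\Spec(R^G)$ and $Y'=Y\times_XX'$. The scheme $Y'$ is regular, because $X'\to X$ is a regular morphism. If the assertion fails, the closed fiber of $Y'\to X'$ has codimension at least two.

Let $G_0\subset G$ be the subgroup of index $p$. A subgroup of $G$ is either contained in $G_0$ or contains $G_p$. Since $G_p$ fixes only the closed point of $\Spec(R)$, the inertia group of any other point lies in $G_0$. So $\Spec(R^{G_0})\to X'$ is an \'etale $G/G_0$-torsor away from the closed point. By Zariski--Nagata purity its pullback extends to an \'etale torsor over the whole of $Y'$.

Let a generator of $G$ act by $x_i\mapsto\zeta^{w_i}x_i$, where $\zeta$ has order $|G|$ and $w_i>0$. Let $\Omega$ be an algebraic closure of the field of rational functions $\kappa(u_1,\dots,u_c)$. The substitution $x_i\mapsto u_is^{w_i}$ defines an injection $R\to\Omega[[s]]$, which is equivariant for the action $s\mapsto\zeta s$. It induces an injection $R^G\to\Omega[[t]]$ with $t=s^{|G|}$, and over $\Omega((t))$ our torsor becomes $\Omega((t^{1/p}))$.

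The point $\Spec\Omega((t))$ lies over the generic point of $X_\oK$. By the assumption on zero-cycles it lifts to $Y'$ over $\Omega((t^{1/e}))$ for some $e$ prime to $p$, and by properness the lift extends to $\Omega[[t^{1/e}]]$. Any \'etale torsor over this ring is trivial. Therefore $t^{1/p}\in\Omega((t^{1/e}))$, which is false.
\end{proof}

\subsubsection{Negativity}
Keep the assumptions of Lemma~\ref{divisor}. Let $D$ be the sum of all prime divisors of $Y_\oK$ which map onto a component of $Z_\oK$. It is defined over $K$.

\begin{lem}\label{negative}
Any dense open subset of a component $Z_1$ of $Z_\oK$ contains a point $z$ such that the class of $D$ in $H^2(f^{-1}(z))(1)$ is non-zero.
\end{lem}
\begin{proof}
We work over $\oK$, and look for a curve in such a fiber on which $D$ has non-zero degree. We can discard the components of $D$ which do not lie over $Z_1$. Pulling $D$ back to a smooth projective modification, we can assume that $Y$ is projective.

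Let $A$ and $H$ be very ample divisors on $X$ and $Y$. Let $\Sigma$ be the intersection of the preimages of $k$ general members of $|A|$ with $\dim(Y)-k-2$ general members of $|H|$. Since $\dim(X)\ge k+2$, this is a smooth connected surface on which $(f^*A)^2>0$. Since $f(D)=Z_1$, the divisor $D|_\Sigma$ is effective and non-zero, and it is contracted to finitely many general points of $Z_1$. By the Hodge index theorem $(D|_\Sigma)^2<0$, so one of its components is the required curve.
\end{proof}

\subsection{Cohomology}

\subsubsection{The decomposition theorem}
Set $\cF=Rf_*\Ql$. By \cite[6.2.5]{BBD}, over $\oK$ this complex is the direct sum of its shifted perverse cohomology sheaves $\pH^a(\cF)[-a]$, and each $\pH^a(\cF)$ is semisimple. The splitting need not respect the Galois action, so we will only use it to study canonically defined maps.

\begin{prop}\label{keyprop}
Let $Z$ be a $p$-cyclic center and let $f\colon Y\to X$ be a smooth $p'$-cover. Then for each $j$ the Galois module $\IH^j(Z)(-1)$ is a subquotient of $H^{j+2}(Y)$.
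\end{prop}
\begin{proof}
Let $\cP=\pH^{k+2}(\cF)$, and let $i\colon Z_0\to X$ be the inclusion of a sufficiently small smooth dense open subscheme of $Z$. By the support and cosupport conditions, $i^*\,\pH^a(\cF)[-a]$ lives in degrees $\le a-k$, and $i^!\,\pH^a(\cF)[-a]$ lives in degrees $\ge a-k$. In particular, the perverse truncation $\cF_{\le k+2}\to\cF$ induces an isomorphism on $\cH^2i^!$. This gives a canonical map
$$\cH^2(i^!\cF)=\cH^2(i^!\cF_{\le k+2})\longrightarrow L:=\cH^{-k}(i^!\cP).$$
The divisor $D$ is supported on $f^{-1}(Z)$, so its cycle class is a section of $\cH^2(i^!\cF)(1)$. We obtain a Galois equivariant map of local systems $\phi\colon\Ql(-1)\to L$.

We claim that $\phi$ is non-zero on each geometric component of $Z_0$. Otherwise, on that component the class of $D$ comes from the summands $\pH^a(\cF)[-a]$ with $a\le k+1$. The functor $\cH^2i^*$ vanishes on these summands. So the class maps to zero in $\cH^2(i^*\cF)$, whose stalks are the groups $H^2(f^{-1}(z))$. This contradicts Lemma~\ref{negative}.

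Since $\cP_\oK$ is semisimple, $\IC(L)$ is the sum of those of its simple constituents whose support is a component of $Z_\oK$. Thus $\phi$ induces an equivariant map $\IC_Z(-1)\to\cP$, which is a split injection over $\oK$. Hence $\IH^j(Z)(-1)$ embeds into $H^{j-k}(X_\oK,\cP)$. The latter is a subquotient of $H^{j+2}(Y)$, because the perverse Leray spectral sequence degenerates.
\end{proof}

\section{A center in the moduli space of curves}\label{curves}

\subsection{Cyclic covers of elliptic curves}

\subsubsection{Numerical data}\label{data}
We attach to $p$ a power $q$ of $p$ and two integers $m$ and $\gamma$:
$$
\begin{array}{c|cccccc}
p&2&3&5&7&13&\text{any other prime}\\ \hline
q&16&27&25&49&169&p\\
m&6&4&2&2&2&0\\
\gamma&60&88&57&115&409&(3p-1)/2
\end{array}
$$
Set $r=m+3$. Let $(a_1,a_2,a_3)$ be $(1,7,-8)$ if $p\le3$ and $(1,2,-3)$ otherwise. Let $a_4,\dots,a_r$ be the $m$ numbers $\pm p,\pm2p,\dots,\pm mp/2$. The following properties are checked directly:
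\begin{itemize}
\item[(i)] the $a_i$ are non-zero and pairwise distinct modulo $q$;
\item[(ii)] $a_1+a_2+a_3=0$ and $a_4+\dots+a_r=0$;
\item[(iii)] $2\gamma-2=\sum_i(q-\gcd(q,a_i))$.
\end{itemize}
Throughout \S\ref{curves} we assume that $\mu_q\subset K$.

\subsubsection{The stack $\cH$}
Let $(B,x_1,\dots,x_r)$ be a smooth pointed curve of genus one. A line bundle $L$ with $L^q\simeq\cO_B(\sum a_ix_i)$ defines a $\mu_q$-cover $C\to B$ with local monodromy $a_i$ at $x_i$. The cover is totally ramified over $x_1$. So $C$ is connected, and it has genus $\gamma$ by (iii). We denote by $c$ the point over $x_1$.

Let $\cH$ be the stack of admissible $\mu_q$-covers of stable $r$-pointed curves of genus one with these local monodromies. By \cite[\S\S3--4]{ACV} it is a smooth proper Deligne--Mumford stack, and covers of smooth curves are dense in it. The morphism $\cH\to\ocM_{1,r}$ is quasi-finite. \'Etale locally it extracts the $e$-th root of the smoothing parameter of each node, where $e$ is the order of the local monodromy at that node.

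\subsection{Modular forms}

\subsubsection{The representation $V$}\label{Vsec}
Let $V$ be the parabolic cohomology in degree one of the modular stack $\mathcal Y_0(p)$, with coefficients in the $m$-th symmetric power of $H^1$ of the universal curve. Let $\cE$ be the universal curve over $\mathcal Y_1(p)$ and $\cE^m$ its $m$-th fiber power. Then $V$ is a Galois submodule of $H^{m+1}(\cE^m)$, and it comes from a Hodge substructure with types $(m+1,0)$ and $(0,m+1)$ only. Its constituents are the representations attached to the eigenforms in $S_{m+2}(\Gamma_0(p))$, see \cite{Del,Sco}.

This space of forms is non-zero. Indeed, $X_0(p)$ has positive genus unless $p=2,3,5,7,13$, and for these five primes the dimensions are $1,1,1,1,3$. All the forms are new at $p$, since $m+2<12$. Their local components at $p$ are therefore special, and by \cite{Car} \emph{inertia acts on $V$ through an infinite group}. For $m=0$ we have $V=H^1(X_0(p))$, and this is the toric reduction of $J_0(p)$ proved in \cite{DR}.

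\subsubsection{A boundary divisor}
A level structure appears on the boundary of $\cH$, where the points $x_1,x_2,x_3$ come together.

\begin{lem}\label{forms}
The Galois module $V(-1)$ is a subquotient of $H^{m+3}(\cH)$.
\end{lem}
\begin{proof}
Let $\cU_0\subset\ocM_{1,r}$ be the open substack of curves which have a smooth component of genus one containing $x_4,\dots,x_r$. Let $\Delta\subset\cU_0$ be the divisor where $x_1,x_2,x_3$ lie on a common tail of genus zero. Thus $\Delta=\cM_{1,m+1}\times\oM_{0,4}$, and its normal bundle has degree $-1$ on $\oM_{0,4}$. Let $\cU\subset\cH$ be the preimage of $\cU_0$. By (ii), the monodromy at the node joining the tail to the elliptic component is trivial. Hence the preimage of $\Delta$ is a smooth divisor in $\cU$, and its normal bundle $N$ is pulled back from $\Delta$.

Consider a point of this divisor, with elliptic component $E$ and node $o\in E$. The cover of $E$ is given by a line bundle $L$ with $L^q\simeq\cO_E(\sum_{i\ge4}a_ix_i)$. The line bundle
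$$M=L^{q/p}\Big(-\sum_{i\ge4}(a_i/p)x_i\Big)$$
is killed by $p$. Let $\cW$ be the open and closed part of the divisor on which $M$ is non-trivial, and let $\iota\colon\cW\to\cU$ be the inclusion.

The data $(E,o,x_4,\dots,x_r,M)$ define a morphism $\rho\colon\cW\to\cT$, where $\cT\subseteq\cE^m$ is the dense open substack on which the points $o,x_4,\dots,x_r$ are distinct. It is proper, since $\cW$ is proper and $\cT$ is finite over $\cM_{1,m+1}$. It is surjective: given $M$, one can solve for $L$ and glue the resulting cover of $E$ to a cover of the tail. Its fibers are curves which map finitely onto $\oM_{0,4}$. So $\delta=\rho_*c_1(N)$ is a negative rational number, and for $\alpha\in H^*(\cT)$ we have
$$\rho_*\iota^*\iota_*\rho^*\alpha=\rho_*(\rho^*\alpha\cup c_1(N))=\delta\alpha.$$
Hence $\iota_*\rho^*\colon H^{m+1}(\cT)(-1)\to H^{m+3}(\cU)$ is injective.

The kernel of $H^{m+1}(\cE^m)\to H^{m+1}(\cT)$ consists of classes supported in positive codimension, so it only involves Hodge types $(a,b)$ with $a,b\ge1$. It therefore meets $V$ trivially, and $V(-1)$ embeds into $H^{m+3}(\cU)$. The image is pure of weight $m+3$. Since $\cH$ is smooth and proper, the image comes from $H^{m+3}(\cH)$ by \cite[3.2.17]{Hodge}.
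\end{proof}

\subsection{The center}

\subsubsection{Clutching}
Assume that $h=g-\gamma\ge2$, and let $n\ge 0$. Glue the point $c\in C$ to the last marked point of an $(n+1)$-pointed stable curve $C_0$ of genus $h$, and stabilize. This defines a morphism
$$\nu\colon S\to\oM_{g,n},$$
where $S$ is the coarse space of $\cH\times\ocM_{h,n+1}$. Let $Z$ be its image.

\begin{lem}\label{curvecenter}
The morphism $\nu\colon S\to Z$ is the normalization, and $Z$ is a $p$-cyclic center. Moreover, $V(-1)$ is a subquotient of $\IH^{m+3}(Z)$.
\end{lem}
\begin{proof}
We first check that $\nu$ is finite. Let $C\to B$ be an admissible cover and let $R$ be a smooth rational component of $C$, with stabilizer of order $e$. It lies over a rational component of $B$ whose normalization has $s\ge3$ special points. If $e=1$, then by (i) all these points are nodes, so $R$ contains at least three nodes. If $e>1$, there are exactly two branch points, so $R$ contains at least $e(s-2)$ nodes. Thus stabilization only contracts bridges lying over three-pointed rational curves, which have no moduli. On the other components, the special points are nodes or points with non-trivial stabilizer. Hence the stable model with its $\mu_q$-action determines the cover up to finitely many choices. A stable curve has finitely many automorphisms, so $\nu$ is quasi-finite. Being proper, it is finite.

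A general point of a component of $Z$ is a curve $C\cup C_0$, where $C$ is smooth and $C_0$ is a general pointed curve. Since $h\ge2$, the pointed curve $C_0$ has no non-trivial automorphisms. In particular it is distinguished from $(C,c)$, and the automorphism group of $C\cup C_0$ is $\Aut(C,c)$. This group acts faithfully on $T_cC$, so it is cyclic. The character of $\mu_q$ on $T_cC$ is prescribed by $a_1$, so the action of $\mu_q$ is determined by the curve. By (i) the numbering of the branch points is determined as well. Thus $\nu$ is generically injective. As $S$ is normal, it is the normalization of $Z$.

The deformation space of $C\cup C_0$ is the sum of three representations: the deformations of $(C,c)$, those of $C_0$, and the smoothing of the node. The group $\mu_q$ acts trivially on the second and non-trivially on the third. Its invariants in the first are $H^1(B,T_B(-\sum x_i))$, which has dimension $r=\dim(\cH)$. So the fixed subspace has dimension $\dim(Z)$. The codimension of $Z$ is $3\gamma-1-r\ge2$, and Lemma~\ref{criterion} applies.

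Finally, $S$ has quotient singularities, so $\IH^*(Z)=\IH^*(S)=H^*(S)$. This contains $H^*(\cH)$, and we conclude by Lemma~\ref{forms}.
\end{proof}

\section{Centers in the moduli space of abelian varieties}\label{abelian}

\subsection{Cyclotomic points}

\subsubsection{Notation}\label{dsec}
In this section $q$ is the least power of $p$ with $\varphi(q)>20$, and $d=\varphi(q)/2$. Thus $d=(p-1)/2$ for $p\ge23$, and for $p=2,3,5,7,11,13,17,19$ we have
$$d=16,\ 27,\ 50,\ 21,\ 55,\ 78,\ 136,\ 171.$$
Let $F=\QQ(\zeta_q)$, with real subfield $F_+$, different $\fd$ and Galois group $\Gamma$. By \cite{MM}, the relative class number $h^-$ of $F$ is larger than $1$.

\subsubsection{Principal polarizations}\label{cmsec}
We recall some facts from \cite[\S14]{Shi}. Let $\Phi\subset\Gamma$ be a CM type. Principally polarized abelian varieties with an $\cO_F$-action of type $\Phi$ correspond to pairs $(\fa,\xi)$, up to scaling. Here $\fa$ is a fractional ideal, $\bar\xi=-\xi$, the numbers $\mathrm{Im}\,\phi(\xi)$ are positive for $\phi\in\Phi$, and $\xi\fa\bar\fa=\fd^{-1}$.

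Such pairs exist for every $\Phi$. Indeed, take any imaginary $\xi_0$ with the required signs. The ideal $\xi_0\fd$ comes from $F_+$, because the relative different is generated by $\zeta_q-\zeta_q^{-1}$. It remains to note that the norm from $\Cl(F)$ to the narrow class group $\Cl^+(F_+)$ is onto, since $F/F_+$ is ramified over $p$.

The set $\cP_\Phi$ of isomorphism classes is a torsor under the group $\fC$ of positive definite unimodular hermitian $\cO_F$-modules of rank one, acting by Serre's tensor construction. Let $U$ be the group of units of $F_+$ and $U_+$ its totally positive part. Since $q$ is a prime power, the norms of the units of $F$ form the group $U^2$. So there is a $\Gamma$-equivariant exact sequence
$$1\to U_+/U^2\to\fC\to\Cl(F)\to\Cl^+(F_+)\to1,$$
and it shows that $|\fC|=h^-$.

\begin{lem}\label{invariants}
The group $\fC^\Gamma$ is trivial.
\end{lem}
\begin{proof}
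Apply Chevalley's formula for the number of invariant ideal classes \cite[Ch.~13, Lemma~4.1]{Lan} to the cyclic extension $F/\QQ$, or to $F/\QQ(i)$ if $p=2$. The base has class number one and only one finite prime ramifies. In the first case the factor $2$ from the real place cancels, because $-1$ is not a norm. We get $\Cl(F)^\Gamma=1$.

It remains to show that $(U_+/U^2)^\Gamma=1$. Let $F_2$ be the maximal subfield of $F_+$ of $2$-power degree. Its narrow class number is odd. Otherwise the narrow Hilbert $2$-class field of $F_2$ would be a Galois $2$-extension of $\QQ$ in which an inertia group at $p$ is a proper subgroup. That subgroup would lie in a normal subgroup of index two, giving a quadratic field unramified at all finite primes. Hence the totally positive units of $F_2$ are squares. Now $[F_+:F_2]$ is odd, so an invariant class in $U_+/U^2$ is represented by its norm to $F_2$, and is therefore trivial.
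\end{proof}

\subsubsection{The action of inertia}
There are $2^d$ CM types, and a non-trivial element of $\Gamma$ fixes at most $2^{d/2}$ of them. Since $d\ge11$, we have $2d\cdot2^{d/2}<2^d$, so we can choose $\Phi$ with trivial stabilizer. Then each $P\in\cP_\Phi$ is simple with $\End(P)=\cO_F$, and its $\cO_F$-action of type $\Phi$ is unique. So $\cP_\Phi$ is a subset of $A_d(\overline\QQ)$.

\begin{lem}\label{cmcenter}
Assume that $K/\QQ_p$ is unramified and $g\ge d$. Then $A_g^*\otimes K$ contains a $p$-cyclic center $Z$ such that inertia acts non-trivially on $\IH^0(Z)$.
\end{lem}
\begin{proof}
Let $\sigma\in\Gal(\overline\QQ/\QQ)$ restrict to $s\in\Gamma$. For $P\in\cP_\Phi$ the conjugate $\sigma(P)$ has type $s\Phi$, and it has type $\Phi$ again after we compose the action with $s^{-1}$. So $\cP_\Phi$ is Galois stable. The tensor construction commutes with conjugation, which gives
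$$\sigma(\fb\otimes P)=s(\fb)\otimes\sigma(P)\qquad(\fb\in\fC).$$
The inertia group of $K$ maps onto $\Gamma$. If it acted trivially on $\cP_\Phi$, then $\Gamma$ would act trivially on $\fC$. This is impossible by Lemma~\ref{invariants}, since $|\fC|>1$.

Let $Z$ be the closure of the locus of products $P\times Q$ with $P\in\cP_\Phi$ and $Q\in A_{g-d}$. The decomposition of a principally polarized abelian variety into indecomposable factors is unique. Hence the geometric components of $Z$ are indexed by $\cP_\Phi$, and $\IH^0(Z)$ is the corresponding permutation representation.

For a general $Q$, the group $\Aut(P\times Q)$ acts on the tangent space $\Sym^2(\Lie P\oplus\Lie Q)$ through a quotient of the group of roots of unity of $F$, because $-1$ acts trivially. The element $\zeta_q$ has no invariants in $\Lie P\otimes\Lie Q$. It has none in $\Sym^2\Lie P$ either, as $\Phi$ contains no pair of conjugate embeddings. So its fixed subspace is $\Sym^2\Lie Q$, and Lemma~\ref{criterion} applies.
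\end{proof}

\subsection{A Mumford curve}
The obstruction just found disappears over an extension of $K$. To get one which does not, we replace the finite set $\cP_\Phi$ by a Shimura curve.

\subsubsection{Two facts on Shimura curves}\label{facts}
Let $\BB$ be a quaternion algebra over a totally real field, split at exactly one real place.
\begin{itemize}
\item[(a)] If the field has degree larger than $11$, every arithmetic Fuchsian group associated with $\BB$ has positive genus \cite{LMR}.
\item[(b)] If $\BB$ is ramified at a prime $\fp$, the Shimura curves of $\BB$ whose level is maximal at $\fp$ have totally degenerate stable reduction at the places over $\fp$ \cite{Cer}.
\end{itemize}

\begin{lem}\label{shimcenter}
Assume that $p\equiv1\pmod4$ and $29\le p\le g+1$. After a finite extension of $K$, the variety $A_g^*\otimes K$ contains a $p$-cyclic center $Z$ such that inertia acts on $\IH^1(Z)$ through an infinite group.
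\end{lem}
\begin{proof}
Here $q=p$, and $d$ is even and at least $14$. Take two CM types which differ at exactly one real place of $F_+$, and choose pairs $(\fa_1,\xi_1)$ and $(\fa_2,\xi_2)$ for them as in \S\ref{cmsec}. Equip $\Lambda=\fa_1\oplus\fa_2$ with the skew-hermitian form $\psi=\xi_1x_1\bar y_1+\xi_2x_2\bar y_2$. Then $\Tr\psi$ is unimodular. The $F$-linear complex structures on $\Lambda_\RR$ polarized by it form a disc. The image of this disc in $A_{p-1}$ is a complete curve defined over $\overline\QQ$. Let $T$ be its normalization, and enlarge $K$ so that $T\to A_{p-1}$ is defined over $K$.

The group $\mathrm{SU}(\psi)$ is the norm one group of the quaternion algebra $\BB=(F/F_+,-\xi_1/\xi_2)$, and $T$ is the quotient of the disc by a Fuchsian group containing the image of $\mathrm{SU}(\Lambda,\psi)$. By (a), it has positive genus.

Let $\fp$ be the unique prime of $F_+$ over $p$. The algebra $\BB$ splits at every other finite prime, because $F/F_+$ is unramified there and the ideal $(\xi_1/\xi_2)$ is a norm. It is ramified at $d-1$ real places, and this number is odd. So $\BB$ is ramified at $\fp$, that is, $\psi$ is anisotropic there. Up to a scalar, the form on $\Lambda_\fp$ is $u_1x_1\bar y_1+u_2x_2\bar y_2$ with units $u_i$, and $-u_1/u_2$ is not a square modulo $\fp$. Hence $\Lambda_\fp$ is the set of vectors of integral length, and it is preserved by the whole local unitary group. Thus $\mathrm{SU}(\Lambda,\psi)$ is defined by congruence conditions away from $\fp$. By Chevalley's congruence theorem for the units of $F_+$, it follows that $T$ is dominated by a component of a Shimura curve as in (b). So the Jacobian of $T$ has potentially toric reduction, and inertia acts on $H^1(T)$ through an infinite group.

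Next, let $P$ be a very general point of $T$. An endomorphism of $P$ commutes with a subgroup of finite index in $\mathrm{SU}(\Lambda,\psi)$, and hence with its Zariski closure $\mathrm{Res}_{F_+/\QQ}\mathrm{SU}(\psi)$. In particular it is $F_+$-linear. At a definite place the complex structure is given by the action of $F$. So the endomorphism commutes with $F$ at that place, and is therefore $F$-linear. Since it commutes with $\mathrm{SU}(\psi)$, it is a scalar. Thus $\End(P)=\cO_F$.

Let $Z$ be the image of the finite morphism $T\times A^*_{g-p+1}\to A_g^*$. This morphism is birational onto $Z$ by the uniqueness of decompositions, so $\IH^1(Z)$ contains $H^1(T)$. As in Lemma~\ref{cmcenter}, the automorphisms of a general point $P\times Q$ act on the tangent space through a cyclic group. Exactly one pair of conjugate embeddings occurs in $\Lie P$, each with multiplicity one. So the fixed subspace of $\zeta_p$ has dimension $1+\dim(A_{g-p+1})=\dim(Z)$, and Lemma~\ref{criterion} applies.
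\end{proof}

\section{Main results}\label{main}

\subsection{Tame primes}

\subsubsection{Destackification}
We use the following theorem of Bergh and Rydh \cite{Ber,BR}. A smooth tame stack of finite type with finite inertia over a noetherian base admits a sequence of blowups of smooth centers and root constructions along smooth divisors, after which its coarse space is smooth over the base. Each of these steps induces a projective birational morphism of coarse spaces.

\begin{lem}\label{tame}
Let $g\ge2$ and $p>2g+1$. Then $\oM_{g,n}\otimes\QQ_p$ and $A_g^*\otimes\QQ_p$ have projective resolutions with good reduction.
\end{lem}
\begin{proof}
The automorphism group of a stable curve of genus $g$ acts faithfully on $\Pic^0$ by \cite[Theorem~1.13]{DM}. So it acts faithfully, and with integral characteristic polynomials, on a Tate module of rank at most $2g$. It therefore has no element of order $p$. Since $\ocM_{g,n}\to\ocM_g$ is representable, the stack $\ocM_{g,n}\otimes\ZZ_p$ is tame, and we destackify it.

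For $A_g^*$, choose a prime $N\ge3$ which is a primitive root modulo $p$. The order of $G=\mathrm{GSp}_{2g}(\ZZ/N\ZZ)$ is $(N-1)N^{g^2}\prod_{i\le g}(N^{2i}-1)$, which is prime to $p$. By \cite[Chapters IV--V]{FC}, the moduli space of level $N$ has a $G$-equivariant toroidal compactification $W$ which is smooth and projective over $\ZZ_p$. The stack $[W/G]$ is tame, and its coarse space maps birationally onto $A_g^*$. We destackify it.
\end{proof}

\subsection{Wild primes}

\subsubsection{Curves}
Recall the numbers $m$ and $\gamma$ attached to $p$ in \S\ref{data}.

\begin{theor}\label{curveth}
Let $p$ be a prime, $g\ge\gamma+2$ and $n\ge0$. Let $K$ be any finite extension of $\QQ_p$, and let $Y$ be a smooth $p'$-cover of $\oM_{g,n}\otimes K$, for example a resolution. Then inertia acts on $H^{m+5}(Y)$ through an infinite group. In particular, $Y$ does not have potentially good reduction.
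\end{theor}
\begin{proof}
We can enlarge $K$ so that $\mu_q\subset K$, with $q$ as in \S\ref{data}. By Lemma~\ref{curvecenter} and Proposition~\ref{keyprop}, $V(-2)$ is a subquotient of $H^{m+5}(Y)$. Inertia acts on $V$ through an infinite group by \S\ref{Vsec}.
\end{proof}

\begin{cor}
(i) If $g\ge18$, then no resolution of $\oM_{g,n}$ over a number field has good reduction everywhere.

(ii) Let $g\ge411$, and let $Y\to\oM_{g,n}$ be an alteration over a number field such that $Y$ is smooth with good reduction everywhere. Then its degree is divisible by every prime $p\le(2g-3)/3$.
\end{cor}
\begin{proof}
For (i) take $p=11$, for which $\gamma=16$. In (ii) the inequality $g\ge\gamma+2$ holds for each of the stated primes.
\end{proof}

\begin{rem}
Theorem~\ref{curveth} and Lemma~\ref{tame} determine the size of the largest bad prime up to a factor of about three. They do not decide what happens for $(2g-3)/3<p\le2g+1$.
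\end{rem}

\subsubsection{Abelian varieties}
Here the two bounds meet. Recall the number $d$ attached to $p$ in \S\ref{dsec}.

\begin{theor}\label{abth}
Let $g\ge2$.

(i) If $g\ge d$ and $K/\QQ_p$ is unramified, then $H^2(Y)$ is ramified for every smooth $p'$-cover $Y$ of $A_g^*\otimes K$.

(ii) If $g\ge171$ or $p\ge23$, then $A_g^*\otimes\QQ_p$ has a resolution with good reduction if and only if $p>2g+1$.

(iii) If $p\equiv1\pmod4$ and $29\le p\le g+1$, then for any $K$ no smooth $p'$-cover of $A_g^*\otimes K$ has potentially good reduction. In particular, for $g\ge28$ no resolution of $A_g^*$ over a number field has good reduction everywhere.
\end{theor}
\begin{proof}
Claim (i) follows from Lemma~\ref{cmcenter} and Proposition~\ref{keyprop} with $j=0$.

In (ii), existence for $p>2g+1$ is Lemma~\ref{tame}. Assume that $p\le2g+1$. If $p\ge23$ then $d=(p-1)/2\le g$, and if $p\le19$ then $d\le171\le g$. In both cases (i) applies.

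Claim (iii) follows from Lemma~\ref{shimcenter} and Proposition~\ref{keyprop} with $j=1$. For its last assertion take $p=29$.
\end{proof}

\end{document}
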